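\documentclass[11pt, a4paper, twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\modf}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\newcommand{\HomT}[1]{\Hom_{\mathcal{T}}(T,#1)}
\newcommand{\ol}[1]{\overline{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{setup}{Setup}

\begin{document}
\title[The criterion for abelian quotients]{A short proof of the Grimeland--Jacobsen criterion for abelian quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grimeland and Jacobsen which characterises, by two conditions on triangles, the objects \(T\) of a triangulated category \(\mathcal T\) for which \(\HomT-\) is full and dense.
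We deduce the necessity of both conditions from a single splitting argument.
The proof also shows that the second condition on its own is equivalent to fullness.
\end{abstract}
\maketitle

\section{Introduction}

One way of passing from a triangulated category to an abelian category is to factor out an ideal. The best known examples come from cluster-tilting theory. They were found for cluster categories by Buan, Marsh and Reiten \cite{bmr}, for 2-Calabi-Yau categories by Keller and Reiten \cite{kr}, and for general triangulated categories by Koenig and Zhu \cite{kz}.

Not every abelian quotient is of this kind. In \cite{gj}, Grimeland and Jacobsen consider a Hom-finite Krull-Schmidt triangulated category \(\mathcal T\). They show that a cohomological quotient functor onto an abelian category with a projective generator has the form \(\HomT-\). Their main result determines the objects \(T\) which give quotient functors. Versions of it have since been proved for \((d+2)\)-angulated categories by Jacobsen and J{\o}rgensen \cite{jj}, and for extriangulated categories by Liu and Zhou \cite{lz}. For rigid \(T\), fullness had been characterised earlier by Beligiannis \cite[Proposition 4.16]{bel}.

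In section 2 we fix notation and prove two standard facts about projective modules.

In section 3 we give a short proof of the main result of \cite{gj}, under its original hypotheses:

\begin{theorem}[{\cite[Theorem 17]{gj}}]\label{main}
Let \(T\) be an object of a Hom-finite Krull-Schmidt triangulated category \(\mathcal T\) over a field. The functor
\[\HomT-:\mathcal T\rightarrow\modf\End_{\mathcal T}(T)^{\mathrm{op}}\]
is a quotient functor, that is, full and dense, precisely when both of the following hold.
\begin{description}
\item[a] If \(T_1\xrightarrow f T_0\rightarrow C\xrightarrow h\Sigma T_1\) is a triangle with \(T_0,T_1\in\add T\) and \(f\) right minimal, then \(\HomT h=0\).
\item[b] Each indecomposable object \(X\) with \(\HomT X\neq0\) lies in a triangle \(T_1\rightarrow T_0\rightarrow X\xrightarrow h\Sigma T_1\) where \(T_0,T_1\in\add T\) and \(\HomT h=0\).
\end{description}
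\end{theorem}

The longer half of the proof in \cite{gj} is the necessity of the two conditions. For \textbf a, the cokernel of \(\HomT f\) is written as \(\HomT X\), and morphisms \(v:X\rightarrow C\) and \(w:C\rightarrow X\) are constructed. After summands of \(X\) have been discarded, an argument with modules over \(\End_{\mathcal T}(X)\) shows that \(wv\) is invertible. The complement of \(X\) in \(C\) is then split off \(\Sigma T_1\) and analysed. Condition \textbf b is deduced from \textbf a by a second splitting argument.

We keep the morphisms \(v\) and \(w\), but compose them in the other order. The composite \(vw\) is invertible for every choice of \(X\), so \(C\) is a summand of \(X\). No summands have to be discarded and no complement has to be analysed, and both conditions follow at once (lemma \ref{key}). Density is not needed for \textbf b, which is therefore equivalent to fullness.

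The invertibility rests on a known fact: if the first morphism of a triangle is right minimal, then the second is left minimal. The closest earlier use of it that we know is in \cite{jj}, where its higher analogue produces a split monomorphism at the last step of an inductive comparison between a \((d+2)\)-angle and a minimal projective resolution. Our contribution is to reduce the whole converse in theorem \ref{main} to one direct application of this fact, whose proof is included. For sufficiency we follow \cite{gj}, except that one factorisation replaces their comparison of two presentations and two triangles.

\section{Background}

\begin{setup}
We fix a field \(k\), a triangulated \(k\)-category \(\mathcal T\) which is Hom-finite and Krull-Schmidt, and an arbitrary object \(T\) of \(\mathcal T\). The suspension is written \(\Sigma\), and all triangles are distinguished.

Put \(\Gamma=\End_{\mathcal T}(T)^{\mathrm{op}}\), and let \(\modf\Gamma\) be the category of finite-dimensional left \(\Gamma\)-modules. We write \(\ol X=\HomT X\) for objects and \(\ol f=\HomT f\) for morphisms.
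\end{setup}

The subcategory \(\add T\) consists of the direct summands of the objects \(T^n\). A morphism \(f:A\rightarrow B\) is \emph{right minimal} if every endomorphism \(e\) of \(A\) with \(fe=f\) is invertible.

Covariant and contravariant Hom functors take a triangle
\[A\xrightarrow f B\xrightarrow g C\xrightarrow h\Sigma A\]
to long exact sequences \cite[section 1.1]{neeman}. Thus \(gf=0\) and \((\Sigma f)h=0\). Any \(u\) with \(uf=0\) factors through \(g\), and any \(t\) with \(tg=0\) factors through \(h\). Moreover,
\begin{equation}\label{exact}
\ol h=0\iff\ol g\text{ is surjective}\iff\ol g\text{ is a cokernel of }\ol f.
\end{equation}

The next two lemmas are standard; compare \cite[sections I.4 and II.2]{ARS}.

\begin{lemma}\label{yoneda}
For \(T'\in\add T\) and \(X\in\mathcal T\), the map \(u\mapsto\ol u\) is a bijection \(\Hom_{\mathcal T}(T',X)\rightarrow\Hom_\Gamma(\ol{T'},\ol X)\).
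\end{lemma}

\begin{proof}
For \(T'=T\) the inverse is \(\varphi\mapsto\varphi(1_T)\). The map is natural in \(T'\), so bijectivity passes to finite direct sums and their summands.
\end{proof}

\begin{lemma}\label{presentation}
Every \(M\in\modf\Gamma\) is isomorphic to \(\Coker\ol f\) for some right minimal morphism \(f:T_1\rightarrow T_0\) in \(\add T\).
\end{lemma}

\begin{proof}
Choose a projective presentation \(P_1\xrightarrow d P_0\rightarrow M\rightarrow0\) in \(\modf\Gamma\) such that \(P_1\rightarrow\im d\) is a projective cover. Each \(P_i\) is a summand of some \(\Gamma^n=\ol{T^n}\), and idempotents split in \(\mathcal T\). By lemma \ref{yoneda} we may therefore take \(P_i=\ol{T_i}\) with \(T_i\in\add T\), and \(d=\ol f\).

If \(fe=f\), then \(\ol e\) is surjective, as no proper submodule of \(P_1\) maps onto \(\im d\). Hence \(\ol e\) is bijective, and \(e\) is invertible by lemma \ref{yoneda}.
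\end{proof}

\section{When is \(\HomT-\) full and dense?}

We begin with the lemma from which both \textbf a and \textbf b will follow.

\begin{lemma}\label{key}
Assume that \(\HomT-\) is full. Let \(T_1\xrightarrow f T_0\xrightarrow g C\xrightarrow h\Sigma T_1\) be a triangle with \(T_0,T_1\in\add T\) and \(f\) right minimal, and let \(X\) be an object with \(\ol X\cong\Coker\ol f\). Then \(C\) is a direct summand of \(X\), and \(\ol h=0\).
\end{lemma}

\begin{proof}
By lemma \ref{yoneda} there is a morphism \(u:T_0\rightarrow X\) such that \(\ol u\) is a cokernel of \(\ol f\), and \(uf=0\). Hence \(u=wg\) for some \(w:C\rightarrow X\).

Since \(gf=0\), the map \(\ol g\) factors through the cokernel \(\ol u\). By fullness we have \(\ol g=\ol v\,\ol u\) for some \(v:X\rightarrow C\), and then \(g=vu\) by lemma \ref{yoneda}.
\begin{center}
\begin{tikzpicture}[xscale=2.1,yscale=1.5]
\node(T1) at (0,1){\(T_1\)};
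\node(T0) at (1,1){\(T_0\)};
\node(C) at (2,1){\(C\)};
\node(S) at (3,1){\(\Sigma T_1\)};
\node(X) at (2,0){\(X\)};
\draw[->](T1)--node[above]{\(f\)}(T0);
\draw[->](T0)--node[above]{\(g\)}(C);
\draw[->](C)--node[above]{\(h\)}(S);
\draw[->](T0)--node[below left]{\(u\)}(X);
\draw[->]([xshift=1.5pt]C.south)--node[right]{\(w\)}([xshift=1.5pt]X.north);
\draw[->]([xshift=-1.5pt]X.north)--node[left]{\(v\)}([xshift=-1.5pt]C.south);
\end{tikzpicture}
\end{center}

Now \((1-vw)g=0\), so \(vw=1-sh\) for some \(s:\Sigma T_1\rightarrow C\). We have \((\Sigma f)(1-hs)=\Sigma f\), and \(\Sigma f\) is right minimal because \(\Sigma\) is an equivalence. Thus \(1-hs\) is invertible. Then so is \(vw=1-sh\), with inverse \(1+s(1-hs)^{-1}h\).

It follows that \(v\) is a split epimorphism. Hence \(C\) is a direct summand of \(X\), and \(\ol g=\ol v\,\ol u\) is surjective. By \eqref{exact} we get \(\ol h=0\).
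\end{proof}

We can now prove theorem \ref{main} in a slightly sharper form.

\begin{theorem}\label{sharp}
Let \textup{\textbf a} and \textup{\textbf b} be the conditions of theorem \ref{main}.
\begin{enumerate}
\item \(\HomT-\) is full if and only if \textup{\textbf b} holds.
\item If \textup{\textbf a} holds, then \(\HomT-\) is dense. The converse is true when \(\HomT-\) is full.
\end{enumerate}
In particular, \(\HomT-\) is full and dense if and only if \textup{\textbf a} and \textup{\textbf b} hold.
\end{theorem}

\begin{proof}
\textbf{From a to density:}
Let \(M\in\modf\Gamma\). Take \(f\) as in lemma \ref{presentation}, and complete it to a triangle with third object \(C\). By \textbf a and \eqref{exact} we have \(\ol C\cong\Coker\ol f\cong M\).

\textbf{From b to fullness:}
Let \(\varphi:\ol X\rightarrow\ol Y\) be a homomorphism. By additivity we may assume that \(X\) is indecomposable and that \(\ol X\neq0\). Take a triangle \(T_1\xrightarrow f T_0\xrightarrow g X\rightarrow\Sigma T_1\) as in \textbf b. By lemma \ref{yoneda} we have \(\varphi\,\ol g=\ol u\) for some \(u:T_0\rightarrow Y\), and \(uf=0\). Thus \(u=wg\) for some \(w:X\rightarrow Y\), so \(\varphi\,\ol g=\ol w\,\ol g\). As \(\ol g\) is surjective by \eqref{exact}, we get \(\varphi=\ol w\).

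\textbf{From fullness and density to a:}
Given a triangle as in \textbf a, density provides an object \(X\) with \(\ol X\cong\Coker\ol f\). Lemma \ref{key} gives \(\ol h=0\).

\textbf{From fullness to b:}
Let \(X\) be indecomposable with \(\ol X\neq0\). Take \(f\) as in lemma \ref{presentation} for \(M=\ol X\), and complete it to a triangle \(T_1\xrightarrow f T_0\rightarrow C\xrightarrow h\Sigma T_1\). By lemma \ref{key}, \(\ol h=0\) and \(C\) is a direct summand of \(X\). It is non-zero, since \(\ol C\cong\ol X\) by \eqref{exact}. Hence \(C\cong X\), and replacing \(C\) by \(X\) gives the triangle required in \textbf b.
\end{proof}

We end with two examples, which are not needed for the proof. In both, \(\mathcal T\) is the stable module category of \(k[x]/(x^n)\). Its indecomposable objects are the modules \(V_i=k[x]/(x^i)\) with \(0<i<n\), and \(\Sigma V_i\cong V_{n-i}\).

\begin{example}
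Condition \textbf b does not imply \textbf a. Let \(n=3\) and \(T=V_1\oplus V_2\), so that \(\add T=\mathcal T\). Then \(\HomT-\) is full by lemma \ref{yoneda}, and all its values are projective.

A homomorphism from \(V_2\) to a free module \(F\) has image in \(xF\), so the surjection \(V_2\rightarrow V_1\) is non-zero in \(\mathcal T\). It induces a non-zero map between non-isomorphic indecomposable \(\Gamma\)-modules. Thus \(\Gamma\) is not semisimple, and \(\HomT-\) is not dense. By theorem \ref{sharp}, \textbf b holds and \textbf a fails.
\end{example}

\begin{example}
Density alone does not imply \textbf a, so fullness cannot be omitted from the second part of theorem \ref{sharp}. Let \(n=4\) and \(T=V_2\). A homomorphism from \(V_2\) to a free module \(F\) has image in \(x^2F\), which is killed by all homomorphisms from \(F\) to \(V_1\) or \(V_2\). Hence \(\Gamma\cong k[x]/(x^2)\), and \(\ol{V_1}\) and \(\ol{V_2}\) are its two indecomposable modules. So \(\HomT-\) is dense.

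Multiplication by \(x\) is a right minimal morphism \(f:T\rightarrow T\). The map \(\ol{\Sigma f}\) is an endomorphism of \(\ol{\Sigma T}\cong\Gamma\) with square zero. In a triangle \(T\xrightarrow f T\rightarrow C\xrightarrow h\Sigma T\) we therefore have \(\im\ol h=\Ker\ol{\Sigma f}\neq0\), and \textbf a fails.
\end{example}

\end{document}
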